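\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ttu}{\mathtt{u}}

\title{Rough differential equations by differentiation\\ in the mollification scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
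We give a short, self-contained proof that the solutions of differential equations driven by mollified fractional Brownian motion converge when $\frac14<H\le\frac12$. This is the main theorem of Chandra and Ferdinand \cite{CF24}, which we obtain with $C^4$ instead of $C^9$ coefficients and with almost sure convergence. The main observation is that, once the iterated integrals are differentiated in the mollification scale, a single absolutely convergent covariance integral controls all of them. Apart from calculus and elementary probability, the only tool is the equivalence of moments of Gaussian polynomials.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq:rde}
\dd u=V\big(u(t)\big)\,\dd W(t)\,,\qquad u(0)=\ttu\in\R^n\,,
\end{equation}
where $V:\R^n\to\mathcal L(\R^m,\R^n)$ and $W:\R\to\R^m$ is a fractional Brownian motion (fBm) of Hurst index $H\in(\frac14,\frac12]$. Thus the components $W^i$ are independent, continuous, centred Gaussian processes with $W^i(0)=0$ and
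\begin{equation}\label{eq:fbm}
\E\,|W^i(t)-W^i(s)|^2=|t-s|^{2H}\,.
\end{equation}
Any other normalisation of the variance can be absorbed into $V$. The noise $\xi=\dot W$ is too irregular for the product $V(u)\xi$ to have a classical meaning, so one mollifies it and asks whether the solutions converge.

\subsection{Main results}

Fix $\rho\in C_c^\infty(\R)$ with integral $1$. For $\eps>0$ put $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$, $W_\eps=\rho_\eps*W$ and $\xi_\eps=\dot W_\eps=\rho_\eps*\xi$. The mollified equation is
\begin{equation}\label{eq:ode}
u_\eps(t)=\ttu+\int_0^tV\big(u_\eps(s)\big)\xi_\eps(s)\,\dd s\,.
\end{equation}

\begin{theorem}\label{thm:main}
Let $H\in(\frac14,\frac12]$, $\kappa>0$, $\ttu\in\R^n$, and let $V$ be of class $C^4$, not necessarily bounded. There is a random time $\tilde T\in(0,1]$ such that, almost surely, \eqref{eq:ode} is well posed in $\cC^{H-\kappa}([0,\tilde T])$ for all $\eps\in(0,1]$, and $u_\eps$ converges in this space to a limit $u$ as $\eps\downarrow0$.

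In particular, for each deterministic $T\in(0,1]$, $u_\eps\to u$ in probability in $\cC^{H-\kappa}([0,T])$ on the event $\{T\le\tilde T\}$.
\end{theorem}

For $V\in C^9$, well-posedness and the last assertion form \cite[Theorem~1.1]{CF24}. The global result of that paper follows from the same argument.

\begin{theorem}\label{thm:global}
Suppose in addition that $V$ and its first four derivatives are bounded. Then Theorem~\ref{thm:main} holds with $\tilde T=1$, outside a null set that does not depend on $\ttu$. Moreover, there are constants $c,C$ such that for each $\cN\ge1$, with probability at least $1-e^{-\cN^2}$,
\[
\sup_{t\in[0,1]}|u(t)|\le|\ttu|+C\cN^{c}\qquad\text{for all }\ttu\in\R^n\,.
\]
\end{theorem}

\begin{remark}
The condition $H>\frac14$ is used for two purposes. In Section~\ref{sec:det} it provides an exponent $\alpha<H$ with $2^{4\alpha}>2$. In Section~\ref{sec:prob} it makes $\eps^{2H-3/2}$ integrable at $0$.
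\end{remark}

These statements are known from rough path theory, and our contribution is the proof. The proof in \cite{CF24} uses Duch's version \cite{Duc21} of the Polchinski flow. It involves force coefficients indexed by trees, a flow for their cumulants, the analysis of a potential counterterm, and a fixed point problem for a remainder.

The older and shorter route, through Lyons' theory \cite{Lyo98,FV10b}, has two halves. The first is the convergence of the lifted noise in a rough path metric. This goes back to Coutin and Qian \cite{CQ02}. Friz and Victoir \cite{FV10a} obtain it by two-dimensional Young integration, and almost sure rates are in \cite{FR14}. The shortest argument we know is that of Gassiat and Klose \cite{GK23}. It combines the Poincar\'e inequality on Wiener space, a variation embedding of the Cameron--Martin space, Young translation of rough paths and a Kolmogorov criterion for rough paths. It is run once for uniform bounds and once more for differences. Here this half is replaced by one integration by parts and the variance bound \eqref{eq:key}, which give uniform bounds and convergence together.

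The second half is the continuity of the solution map. Davie's elementary proof \cite{Dav08} covers $H>\frac13$. Its extensions to lower regularity use sub-Riemannian geodesics \cite{FV08}, logarithms in the free nilpotent group \cite{Bai15}, or an algebraic framework for Taylor expansions \cite{Lej20}. Here the algebra is replaced by the uniqueness of Taylor polynomials (Lemma~\ref{lem:compose}), so that neither Chen's relation nor the shuffle relations appear. We never solve an equation with a non-smooth driver, and we need no metric on drivers.

Several ingredients are borrowed. The induction in Proposition~\ref{prop:remainder} is Davie's, in the $C^1$ form used by Bailleul \cite{Bai15}, and Lemma~\ref{lem:convergence} is a qualitative form of their summation of local errors. Expansions of a flow in a small parameter are classical, see for instance \cite{BA89}, and the idea of letting ordinary flows carry the algebra is present in \cite{FV08}. Lemma~\ref{lem:variation} is the classical variation formula for iterated integrals, cf.\ \cite{Che77}. For related uses of Green's formula and of half-plane extensions of fBm, see \cite{FdLP06,Unt09}. Isolating an independent component is a device from \cite{CQ02,FV10a}, and derivatives in $\eps$ are also estimated in \cite{Duc21,CF24}. We are not aware of earlier work that uses the variation formula as in Proposition~\ref{prop:variation}, or that proves Lemma~\ref{lem:compose} as we do.

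\subsection{Outline of the argument}

We put a parameter $\lambda$ in front of $V$ and compare the flow of \eqref{eq:ode} over a dyadic interval with its cubic Taylor polynomial in $\lambda$. Since flows compose exactly, these polynomials compose up to an error of order four. An induction from short intervals to long ones then reduces both theorems to bounding the iterated integrals of $W_\eps$ of order at most three, and showing that each of them converges.

For this we show that each iterated integral has finite total variation as a function of $\eps$. Up to boundary terms, its derivative in $\eps$ is a time integral against
\[
\partial_\eps W^i_\eps\,\partial_tW^j_\eps-\partial_tW^i_\eps\,\partial_\eps W^j_\eps\,.
\]
This vanishes for $i=j$, which is why no counterterm arises. For $i\ne j$ it is centred, has size $\eps^{2H-2}$, and decorrelates over times of order $\eps$. Integration in time therefore gains a factor $\eps^{1/2}$, leaving $\eps^{2H-3/2}$.

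\subsection{Notation and basic estimates}

For a map $f$ on $\R^n$ we set $\|f\|_{C^r}=\sum_{j=0}^r\|D^jf\|_\infty$, with operator norms on the derivatives. For $\beta\in(0,1)$, the space $\cC^\beta$ of paths carries the norm $\|f\|_\infty+[f]_\beta$, where $[f]_\beta=\sup_{s\neq t}|f(t)-f(s)|/|t-s|^\beta$. This dominates the norm $\sup_{\mu\le1}\mu^{-\beta}\|Q_\mu*f-f\|_\infty$ used in \cite{CF24}, where $Q_\mu(t)=\mu^{-1}e^{-t/\mu}\mathbf 1_{t\ge0}$ and $f$ is extended by $f(0)$ to negative times. Decreasing $\kappa$ strengthens the theorems, so we assume $\kappa<H$. We fix $\alpha$ with
\[
\max\big(\tfrac14,\,H-\kappa\big)<\alpha<H\,.
\]

For $q\ge0$, $\cD_q$ is the set of the $2^q$ closed dyadic subintervals of $[0,1]$ of length $2^{-q}$. We write $\cW$ for the set of words in the letters $1,\dots,m$ of length $|w|\in\{1,2,3\}$. For a smooth path $x$ in $\R^m$, an interval $I=[s,t]$ and a word $w=i_1\cdots i_d$, let
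\begin{equation}\label{eq:iterated}
X^w_I(x)=\int_{s<r_1<\dots<r_d<t}\dot x^{i_1}(r_1)\cdots\dot x^{i_d}(r_d)\,\dd r\,.
\end{equation}

We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, $p<\infty$. The one result that we quote is Nelson's hypercontractive estimate \cite[Theorem~5.10 and Remark~5.11]{Jan97}: if $Y$ is an $L^2$ limit of polynomials of degree at most $d$ in jointly Gaussian variables, then
\begin{equation}\label{eq:nelson}
\|Y\|_p\le(p-1)^{d/2}\|Y\|_2\,,\qquad p\ge2\,.
\end{equation}
The constants denoted by $C$ or hidden in $\lesssim$ depend only on $m,n,H,\alpha,\rho$ and $\|V\|_{C^4}$.

\section{Deterministic analysis}\label{sec:det}

Until the proof of Theorem~\ref{thm:main} we assume that $\|V\|_{C^4}<\infty$.

\subsection{Truncation of the flow}

Let $x:[0,1]\to\R^m$ be smooth. For $\lambda\in[0,1]$ and $I=[s,t]\subset[0,1]$, let $\phi^\lambda_I:\R^n\to\R^n$ be the flow of $\dot u=\lambda V(u)\dot x$ from time $s$ to time $t$. Let $V_1,\dots,V_m$ be the columns of $V$, and define recursively $V_{iw}=(DV_w)V_i$. Then $\|V_w\|_{C^{5-|w|}}\lesssim1$ for $1\le|w|\le4$. Put
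\[
P^\lambda_I=\Id+\sum_{w\in\cW}\lambda^{|w|}X^w_I(x)\,V_w\,.
\]
We omit the superscript when $\lambda=1$. Along a solution, $\frac{\dd}{\dd t}V_w(u)=\lambda\sum_iV_{iw}(u)\dot x^i$. Substituting this three times into the integral equation gives
\[
\phi^\lambda_I-P^\lambda_I=\lambda^4\sum_{w=i_1\cdots i_4}\int_{s<r_1<\dots<r_4<t}\big(V_w\circ\phi^\lambda_{[s,r_1]}\big)\,\dot x^{i_1}(r_1)\cdots\dot x^{i_4}(r_4)\,\dd r\,.
\]
Bounding $D\phi^\lambda_{[s,r_1]}$ by Gronwall's lemma, we get
\begin{equation}\label{eq:crude}
\|\phi^\lambda_I-P^\lambda_I\|_{C^1}\le L(x)\,\lambda^4|I|^4\,,
\end{equation}
where $L(x)<\infty$ does not depend on $\lambda$ or $I$. The size of $L(x)$ will play no role.

We call $I$ \emph{$\ell$-small} if $|X^w_I(x)|\le\ell^{|w|}$ for all $w\in\cW$. If this holds with $\ell\le1$ then, uniformly in $\lambda\in[0,1]$,
\begin{equation}\label{eq:P}
\|P^\lambda_I-\Id\|_{C^2}\lesssim\ell\,,\qquad\|\partial_\lambda^jP^\lambda_I\|_{C^1}\lesssim\ell^j\quad(j=1,2,3)\,.
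\end{equation}

\begin{lemma}\label{lem:compose}
Let $J=[s,r]$ and $J'=[r,t]$ be $\ell$-small with $\ell\le1$, and let $I=[s,t]$. Then
\[
\|P_{J'}\circ P_J-P_I\|_{C^1}\lesssim\ell^4\,.
\]
\end{lemma}

\begin{proof}
By definition,
\[
P^\lambda_{J'}\circ P^\lambda_J=P^\lambda_J+\sum_{w\in\cW}\lambda^{|w|}X^w_{J'}(x)\;V_w\circ P^\lambda_J\,.
\]
Fix $w$ and let $j=4-|w|$, so that $\|V_w\|_{C^{j+1}}\lesssim1$. The derivative $\partial_\lambda^j(V_w\circ P^\lambda_J)$ is a sum of terms
\[
(D^aV_w\circ P^\lambda_J)\big[\partial_\lambda^{j_1}P^\lambda_J,\dots,\partial_\lambda^{j_a}P^\lambda_J\big]\,,\qquad j_1,\dots,j_a\ge1\,,\quad j_1+\dots+j_a=j\,,
\]
and by \eqref{eq:P} each has $C^1$ norm $\lesssim\ell^j$. By Taylor's formula, $V_w\circ P_J^\lambda$ is therefore a polynomial in $\lambda$ of degree at most $3-|w|$, plus a remainder of $C^1$ norm $\lesssim(\lambda\ell)^{4-|w|}$. Summing over $w$, we find a polynomial $S^\lambda$ in $\lambda$ of degree at most three with
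\begin{equation}\label{eq:S}
\|P^\lambda_{J'}\circ P^\lambda_J-S^\lambda\|_{C^1}\lesssim\lambda^4\ell^4\,,\qquad\lambda\in[0,1]\,.
\end{equation}
Now let $\lambda\downarrow0$ with $x$ fixed. By \eqref{eq:S}, \eqref{eq:crude} and the Lipschitz bound on $P^\lambda_{J'}$ in \eqref{eq:P}, at every point of $\R^n$
\[
S^\lambda=\phi^\lambda_{J'}\circ\phi^\lambda_J+O(\lambda^4)=\phi^\lambda_I+O(\lambda^4)=P^\lambda_I+O(\lambda^4)\,.
\]
Two cubic polynomials that differ by $O(\lambda^4)$ are equal. Hence $S^\lambda=P^\lambda_I$, and the claim is \eqref{eq:S} at $\lambda=1$.
\end{proof}

\subsection{Remainder estimates}

\begin{definition}
Given $N\ge1$, put $\ell_q=N2^{-q\alpha}$. A smooth path $x$ is \emph{$N$-bounded} if, for all $q\ge0$, every $I\in\cD_q$ is $\ell_q$-small.
\end{definition}

\begin{proposition}\label{prop:remainder}
There are constants $K,C_1\ge1$, depending only on $m,n,\alpha$ and $\|V\|_{C^4}$, with the following property. Let $x$ be $N$-bounded, and let $q_0$ be the least $q\ge0$ with $\ell_q\le1/K$. Then for $q\ge q_0$ and $I\in\cD_q$,
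\begin{equation}\label{eq:remainder}
\|\phi_I-P_I\|_{C^1}\le K\ell_q^4\,,\qquad\|\phi_I-\Id\|_{C^1}\lesssim\ell_q\,.
\end{equation}
Moreover, every solution of $\dot u=V(u)\dot x$ on $[0,1]$ satisfies
\begin{equation}\label{eq:holder}
[u]_\alpha\le C_1N^{1/\alpha}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $R_I=\phi_I-P_I$ and $r_q=\max_{I\in\cD_q}\|R_I\|_{C^1}$. For $q\ge q_0$ we have $K\ell_q^4\le\ell_q\le1$. So, by \eqref{eq:P}, the first bound in \eqref{eq:remainder} implies the second, with a constant independent of $K$.

We prove $r_q\le K\ell_q^4$ by downward induction. It holds for all large $q$ by \eqref{eq:crude}, since $\alpha<1$. Suppose it holds for some $q>q_0$. Let $I\in\cD_{q-1}$ have left half $J$ and right half $J'$, and put $G=P_{J'}-\Id$. Since $\phi_I=\phi_{J'}\circ\phi_J$,
\[
R_I=R_{J'}\circ\phi_J+R_J+\int_0^1DG(P_J+\tau R_J)\,R_J\,\dd\tau+\big(P_{J'}\circ P_J-P_I\big)\,.
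\]
By the induction hypothesis, \eqref{eq:P} and Lemma~\ref{lem:compose}, the four terms have $C^1$ norms at most $(1+C\ell_q)r_q$, $r_q$, $C\ell_qr_q$ and $C\ell_q^4$ respectively. Hence, with $C_0$ independent of $K$,
\[
r_{q-1}\le(2+C_0\ell_q)\,r_q+C_0\ell_q^4\le\Big(2+\frac{2C_0}K\Big)K\ell_q^4\,.
\]
As $4\alpha>1$, we can choose $K\ge1$ with $2+2C_0/K\le2^{4\alpha}$. Then $r_{q-1}\le K\ell_{q-1}^4$, which proves \eqref{eq:remainder}.

For $q\ge q_0$, the increment of $u$ over $I\in\cD_q$ is $\lesssim N|I|^\alpha$ by \eqref{eq:remainder}. For $q<q_0$, cutting $I$ into elements of $\cD_{q_0}$ shows that it is $\lesssim2^{q_0}|I|\le2(KN)^{1/\alpha}|I|$. In both cases it is $\lesssim N^{1/\alpha}|I|^\alpha$. An interval with dyadic rational endpoints is a finite union of non-overlapping dyadic intervals, at most two of each length. Summing a geometric series and using the continuity of $u$ gives \eqref{eq:holder}.
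\end{proof}

\subsection{Construction of the solution and proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:convergence}
Let $(x_\eps)_{\eps>0}$ be $N$-bounded paths such that $X^w_I(x_\eps)$ converges as $\eps\downarrow0$ for each $w\in\cW$ and each dyadic interval $I$. Then, for every $\ttu$, the solutions of $\dot u_\eps=V(u_\eps)\dot x_\eps$, $u_\eps(0)=\ttu$, converge in $\cC^\beta([0,1])$ for all $\beta\in(0,\alpha)$.
\end{lemma}

\begin{proof}
Let $\phi_{\eps,I}$ and $P_{\eps,I}$ be the maps associated with $x_\eps$, and for $q\ge q_0$ set
\[
\Delta_q=\limsup_{\eps,\eps'\downarrow0}\,\max_{I\in\cD_q}\|\phi_{\eps,I}-\phi_{\eps',I}\|_\infty\,.
\]
Each $P_{\eps,I}-\Id$ converges uniformly, so \eqref{eq:remainder} gives $\Delta_q\le2K\ell_q^4$. In particular $2^q\Delta_q\to0$. Also by \eqref{eq:remainder}, the flow over an interval in $\cD_q$ is the composition of two flows with Lipschitz constants at most $1+C\ell_{q+1}$. Thus $\Delta_q\le(2+C\ell_{q+1})\Delta_{q+1}$. Iterating, and using $\sum_j\ell_j<\infty$,
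\[
2^q\Delta_q\le\prod_{j>q}(1+C\ell_j)\cdot\lim_{q'\to\infty}2^{q'}\Delta_{q'}=0\,.
\]
For dyadic rational $t$, the point $u_\eps(t)$ is therefore the image of $\ttu$ under a fixed number of uniformly convergent, uniformly Lipschitz maps, and so it converges. By \eqref{eq:holder}, $u_\eps$ converges uniformly on $[0,1]$. The inequality $[f]_\beta\le(2\|f\|_\infty)^{1-\beta/\alpha}[f]_\alpha^{\beta/\alpha}$ then gives convergence in $\cC^\beta$.
\end{proof}

The following statement contains all that we need about the noise. It is proved in Section~\ref{sec:prob}.

\begin{theorem}\label{thm:sto}
There are a random variable $N\ge1$ and a constant $C_2$, with $\|N\|_p\le C_2\sqrt p$ for all $p\ge1$, such that almost surely the paths $(W_\eps)_{\eps>0}$ satisfy the hypotheses of Lemma~\ref{lem:convergence}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bar V$ be a compactly supported $C^4$ map equal to $V$ on the closed ball of radius $2$ about $\ttu$, and let $\bar u_\eps$ solve \eqref{eq:ode} with $\bar V$ in place of $V$. By Theorem~\ref{thm:sto} and Lemma~\ref{lem:convergence}, $\bar u_\eps$ converges almost surely in $\cC^{H-\kappa}([0,1])$. With $C_1$ the constant associated with $\bar V$, set
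\[
\tilde T=\big(C_1N^{1/\alpha}\big)^{-1/\alpha}\in(0,1]\,.
\]
By \eqref{eq:holder}, for every $\eps$, solutions of the modified equation move by at most $1$ during $[0,\tilde T]$. Those that start within distance $1$ of $\ttu$ therefore solve the original equation on this interval. Uniqueness and continuous dependence on the initial condition are classical, since $V$ is locally Lipschitz and $\xi_\eps$ is smooth. In particular $u_\eps=\bar u_\eps$ on $[0,\tilde T]$, and the convergence follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

No cutoff is needed now, and Theorem~\ref{thm:sto} and Lemma~\ref{lem:convergence} give convergence on $[0,1]$ for all $\ttu$ at once. Passing to the limit in \eqref{eq:holder} gives $\sup_{[0,1]}|u|\le|\ttu|+C_1N^{1/\alpha}$. Markov's inequality with $p=\cN^2$ gives $\P(N>eC_2\cN)\le e^{-\cN^2}$. This proves the theorem with $c=1/\alpha$.\qed

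\section{Probabilistic analysis}\label{sec:prob}

It remains to prove Theorem~\ref{thm:sto}. Scaling will reduce it to the interval $[0,1]$, so we set
\[
X^w_\eps=X^w_{[0,1]}(W_\eps)\,,\qquad Z_\eps=\partial_\eps W_\eps\,.
\]
The function $(t,\eps)\mapsto W_\eps(t)$ is smooth on $\R\times(0,\infty)$, and $\partial_\eps\xi_\eps=\partial_tZ_\eps$.

\subsection{The covariance of the noise}

\begin{lemma}\label{lem:cov}
Let $Y$ be a component of $\xi_\eps$, $Z_\eps$ or $\eps\,\partial_\eps\xi_\eps$. Then, uniformly in $\eps>0$ and $t\in\R$,
\[
\|Y(t)\|_2\lesssim\eps^{H-1}\,,\qquad\int_\R\big|\E[Y(t)Y(s)]\big|\,\dd s\lesssim\eps^{2H-1}\,.
\]
\end{lemma}

\begin{proof}
Differentiating the kernel $\rho_\eps$ shows that $Y(t)=\eps^{-1}\int g'(a)W^i(t-\eps a)\,\dd a$, where $g(a)$ is $\rho(a)$, $-a\rho(a)$ or $-(a\rho(a))'$ respectively. Since $\int g'=0$, \eqref{eq:fbm} gives
\[
\E[Y(t)Y(s)]=\eps^{2H-2}\,\gamma\Big(\frac{t-s}\eps\Big)\,,\qquad\gamma(y)=-\frac12\iint g'(a)g'(b)|y-a+b|^{2H}\,\dd a\,\dd b\,.
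\]
It suffices to check that the continuous function $\gamma$ is integrable. For large $|y|$, integration by parts in $a$ and $b$ gives
\[
\gamma(y)=H(2H-1)\iint g(a)g(b)|y-a+b|^{2H-2}\,\dd a\,\dd b\,.
\]
This is zero if $H=\frac12$, and is $O(|y|^{2H-2})$ with $2H-2<-1$ if $H<\frac12$.
\end{proof}

\subsection{Variation in the mollification scale}

In the next lemma we drop the subscript $\eps$ from $X$, $Z$ and $\xi$, and we write $x_{s,t}=W_\eps(t)-W_\eps(s)$.

\begin{lemma}\label{lem:variation}
With $F^{ij}=Z^i\xi^j-\xi^iZ^j$, we have
\begin{align*}
\partial_\eps X^i&=Z^i(1)-Z^i(0)\,,\\
\partial_\eps X^{ij}&=X^iZ^j(1)-Z^i(0)X^j+\int_0^1F^{ij}(r)\,\dd r\,,\\
\partial_\eps X^{ijk}&=X^{ij}Z^k(1)-Z^i(0)X^{jk}+\int_0^1\big(F^{ij}(r)\,x^k_{r,1}+x^i_{0,r}\,F^{jk}(r)\big)\dd r\,.
\end{align*}
\end{lemma}

\begin{proof}
The first identity is clear. For the third, differentiate $X^{ijk}=\int_0^1x^i_{0,r}\,\xi^j(r)\,x^k_{r,1}\,\dd r$. With $Z$ and $\xi$ evaluated at $r$ unless indicated, this gives
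\[
\partial_\eps X^{ijk}=\int_0^1\Big(\big(Z^i-Z^i(0)\big)\xi^jx^k_{r,1}+x^i_{0,r}\,(\partial_rZ^j)\,x^k_{r,1}+x^i_{0,r}\,\xi^j\big(Z^k(1)-Z^k\big)\Big)\dd r\,.
\]
The product $x^i_{0,r}x^k_{r,1}$ vanishes at $r=0$ and $r=1$, so integration by parts turns the middle term into $-\xi^iZ^jx^k_{r,1}+x^i_{0,r}Z^j\xi^k$. Collecting terms gives the claim. The second identity follows in the same way from $X^{ij}=\int_0^1x^i_{0,r}\,\xi^j(r)\,\dd r$, where integration by parts produces the boundary term $X^iZ^j(1)$.
\end{proof}

For $w\in\cW$, define
\[
A^w=|X^w_1|+\int_0^\infty|\partial_\eps X^w_\eps|\,\dd\eps\,.
\]
Then $\sup_{\eps>0}|X^w_\eps|\le A^w$, and $X^w_\eps$ converges as $\eps\downarrow0$ whenever $A^w$ is finite.

\begin{proposition}\label{prop:variation}
For $w\in\cW$ and $p\ge2$, we have $\|A^w\|_p\lesssim p^{|w|/2}$.
\end{proposition}

\begin{proof}
The variables $X^w_\eps$ and $\partial_\eps X^w_\eps$ are $L^2$ limits of Riemann sums that are Gaussian polynomials of degree $|w|$. By \eqref{eq:nelson} and Minkowski's inequality, it is enough to prove
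\begin{equation}\label{eq:goal}
\|\partial_\eps X^w_\eps\|_2\lesssim\begin{cases}\eps^{2H-3/2}\,,&\eps\le1\,,\\ \eps^{H-2}\,,&\eps\ge1\,,\end{cases}
\end{equation}
since the right hand side is integrable over $(0,\infty)$ for $\frac14<H\le\frac12$. We use induction on $|w|$.

For $\eps\ge1$, differentiate \eqref{eq:iterated} under the integral sign. Each term contains one factor $\partial_\eps\xi_\eps$ and at most two factors $\xi_\eps$. By Lemma~\ref{lem:cov}, these Gaussian variables have $L^6$ norms $\lesssim\eps^{H-2}$ and $\lesssim1$ respectively. H\"older's inequality gives \eqref{eq:goal}.

For $\eps\le1$ we use Lemma~\ref{lem:variation}. Each boundary term is a value of $Z_\eps$, possibly multiplied by some $X_\eps^{w'}$ with $|w'|<|w|$. By induction $\|X_\eps^{w'}\|_4\le\|A^{w'}\|_4\lesssim1$. So these terms have $L^2$ norm $\lesssim\eps^{H-1}\le\eps^{2H-3/2}$, as $H\le\frac12$.

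Since $F^{ii}=0$, what remains is a sum of at most four terms
\[
\pm\int_0^1Z^a_\eps(r)\,\xi^b_\eps(r)\,\theta(r)\,\dd r\qquad\text{with }a\ne b\,,
\]
where $\theta(r)$ is $1$, $x^c_{0,r}$ or $x^c_{r,1}$ for some letter $c$. An increment of $W_\eps$ is an integral against $\rho$ of increments of $W$, so $\|\theta(r)\|_4\lesssim1$. At least one of $a,b$ differs from $c$. Let $Y$ be the corresponding factor $Z^a_\eps$ or $\xi^b_\eps$ (either one if $\theta=1$), and let $B$ be the product of the other two factors. The processes $Y$ and $B$ depend on different components of $W$, so they are independent. Also $\|B(r)\|_2\lesssim\eps^{H-1}$ by H\"older's inequality. Lemma~\ref{lem:cov} now gives
\begin{equation}\label{eq:key}
\E\Big(\int_0^1YB\,\dd r\Big)^2=\int_0^1\!\!\int_0^1\E[Y(r)Y(s)]\;\E[B(r)B(s)]\,\dd r\,\dd s\lesssim\eps^{2H-1}\,\eps^{2H-2}=\eps^{4H-3}\,.
\end{equation}
This proves \eqref{eq:goal}.
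\end{proof}

\subsection{Scaling and union bound}

\begin{proof}[Proof of Theorem~\ref{thm:sto}]
For a dyadic interval $I=[s,s+h]$, the process $\tilde W(t)=h^{-H}\big(W(s+ht)-W(s)\big)$ has the law of $W$. Let $A^w_I$ be the variable $A^w$ computed from $\tilde W$. A change of variables gives
\[
X^w_I(W_\eps)=h^{|w|H}X^w_{[0,1]}\big(\tilde W_{\eps/h}\big)\,.
\]
By Proposition~\ref{prop:variation}, the countably many variables $A^w_I$ are almost surely all finite. On this event, every $X^w_I(W_\eps)$ converges as $\eps\downarrow0$ and is bounded by $|I|^{|w|H}A^w_I$ for all $\eps>0$. Hence every $W_\eps$ is $N$-bounded for
\[
N=1\vee\sup_{I,\,w}\,|I|^{H-\alpha}\big(A^w_I\big)^{1/|w|}\,,
\]
provided that this is finite. For $p\ge2/(H-\alpha)$, bounding the supremum by a sum yields
\[
\E N^p\le1+\sum_{q\ge0}2^q\,2^{-qp(H-\alpha)}\sum_{w\in\cW}\E\big[(A^w)^{p/|w|}\big]\le1+2\sum_{w\in\cW}\|A^w\|_p^{p/|w|}\le\big(C\sqrt p\big)^p\,.
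\]
Smaller values of $p$ follow from the monotonicity of $\|N\|_p$, after enlarging the constant.
\end{proof}

\end{document}
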